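\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\X}{\mathbb{X}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ox}{\otimes}
\newcommand{\oa}{\oplus}
\newcommand{\bang}{{!}}
\newcommand{\why}{{?}}
\newcommand{\su}{\mathsf{u}}
\newcommand{\sv}{\mathsf{v}}
\newcommand{\Exp}{\mathsf{Exp}}
\newcommand{\Rep}{\mathsf{Rep}}
\newcommand{\End}{\mathsf{End}}
\newcommand{\pt}{\mathrm{pt}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}

\title{Complementarity without Free Exponentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cockett and Srinivasan obtained complementary systems by splitting binary idempotents on the free exponential modalities of linear logic. This paper determines how far freeness can be removed from their theorem.

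A complementary system with a basis of classical points splits off from every exponential modality, and under mild assumptions no other system does. The main result concerns quantum systems with a compact symmetry group $\Gamma$. Any exponential modality determines two nested closed normal subgroups containing the identity component of $\Gamma$. A system splits off from some exponential exactly when the smaller subgroup acts trivially on it, and from its own exponential, along dereliction, exactly when the larger one does. Every such pair of subgroups occurs. Thus freeness is superfluous precisely when $\Gamma$ is connected, and in particular for finite-dimensional Hilbert spaces.
\end{abstract}

\section{Introduction}

In linear logic \cite{Gir87}, permission to copy or discard a resource is granted by the exponential modalities $\bang$ and $\why$. The rules of the logic do not determine these modalities, and a single model often carries many of them. They are called \emph{free} when $\bang A$ is the cofree cocommutative comonoid on $A$. At the other extreme lies the initial modality of Garner and Lemay \cite{GL25}, for which $\bang A$ is a sum of copies of the tensor unit, one for each point of $A$.

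In categorical quantum mechanics (CQM), a strongly complementary pair of observables is a pair of Frobenius algebras which interact as Hopf algebras \cite{CD11}. Cockett and Srinivasan \cite{CS21} carried this notion over to linearly distributive categories (LDCs) \cite{CS97} and mixed unitary categories (MUCs) \cite{CCS21}, where they called it a complementary system. Their main theorem, also treated in \cite{Sri21}, recovers such a system by splitting a sectional binary idempotent between $\bang A$ and $\why B$. In a MUC this splitting is read as a measurement. The theorem assumes free modalities, and its proof uses both the existence and the uniqueness in their universal property. The aim of this article is to find out what happens for arbitrary modalities.

Section \ref{sec:split} reduces the problem, in any symmetric LDC with exponentials, to the existence of a single bialgebra morphism. The reduction brings out a necessary condition which is not stated in \cite{CS21}: the automorphism comparing the two duals of the system must preserve its comonoid. The systems of CQM always satisfy this condition. For free modalities it is also sufficient, and an example shows that it cannot be omitted.

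Section \ref{sec:points} identifies the systems which arise from \emph{all} exponential modalities: they are those with a basis of classical points. That the classical points of a strongly complementary pair form a group, which classifies the pair in finite-dimensional Hilbert spaces, is known from \cite{CD11,CDKW12}. Monoids and groups among the coalgebras of a general modality were studied, for a different purpose, by Lemay \cite{Lem19}. For the converse direction we test against the initial modality. It follows that the theorem of \cite{CS21} fails without freeness, already for two-element sets and relations.

Section \ref{sec:symmetry} contains the main result, which treats \emph{each} modality individually. We take a MUC whose unitary category is $\Rep(\Gamma)$, the finite-dimensional unitary representations of a compact group. By the theorem of Doplicher and Roberts \cite{DR89}, every bosonic symmetric tensor $C^*$-category with conjugates, subobjects, direct sums and scalars $\C$ has this form. The surrounding category is only required to be $\C$-linear with biproducts, and nothing is required of its exponentials. Theorem \ref{thm:main} shows that the systems which arise from the exponentials are described by two normal subgroups of $\Gamma$, and Theorem \ref{thm:models} shows that all possible pairs of subgroups occur. The method adapts Galois descent. In place of the universal property, we extract an idempotent from the splittings already available and use it to build new ones.

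\medskip
\noindent{\bf Notation:} Maps are composed from left to right, so $fg$ means first $f$ and then $g$. The value of a function at an element is written $f(x)$. Associativity and unit isomorphisms are suppressed.

\section{Preliminaries}

This section fixes the definitions we use from \cite{CCS21,CS21}. All LDCs $(\X,\ox,\top,\oa,\bot)$, and all duals, linear monoids and linear comonoids in them, are symmetric. In an isomix category we identify $\bot$ with $\top$.

\subsection{Linear bialgebras}

A {\bf dual} $(\tau,\gamma):A\dashv B$ consists of $\tau:\top\to A\oa B$ and $\gamma:B\ox A\to\bot$ satisfying the snake equations. Given duals $A\dashv B$ and $P\dashv P'$, the {\bf mate} of $f:A\to P$ is the unique $f^*:P'\to B$ with $(f^*\ox1)\gamma_A=(1\ox f)\gamma_P$, or equivalently with $\tau_P(1\oa f^*)=\tau_A(f\oa1)$. Taking mates is a bijection on maps which reverses composition.

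A {\bf linear bialgebra} consists of a $\ox$-bialgebra $(A,m,u,d,k)$ and two duals $A\dashv B$, the {\bf monoid dual} $(\tau,\gamma)$ and the {\bf comonoid dual} $(\tau',\gamma')$. The mates $d',k'$ of $m,u$ under the first, and the mates $m',u'$ of $d,k$ under the second, must make $B$ a $\oa$-bialgebra. It is {\bf self-linear} when an isomorphism $\alpha:A\to B$ is given. We refer to the whole structure as $A$.

The monoid dual turns $m$ into an action $\triangleright:A\ox B\to B$ and a coaction $\triangleleft:A\to B\oa A$. A {\bf complementary system} in an isomix category is a commutative and cocommutative self-linear bialgebra which, once $B$ is identified with $A$ along $\alpha$, satisfies:
\[
\begin{array}{lll}
\textbf{[comp.1]} & (1\ox u')\,{\triangleright}\,k'=k, & u\,{\triangleleft}\,(1\oa k)=u',\\
\textbf{[comp.2]} & u'd(1\ox k')=u, & (1\oa u)m'k=k',\\
\textbf{[comp.3]} & u'\,{\triangleleft}=u'\oa u', & {\triangleright}\,k=k\ox k.
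\end{array}
\]
Its $\ox$-bialgebra is then a Hopf algebra, with antipode $(u'd\ox1)(1\ox mk')$ \cite[Section 4.5]{CS21}.

\begin{example}\label{ex:standard}
The {\bf standard system} of a finite abelian group $G$ has $A=B=\C[G]$, with the group multiplication, $d(g)=g\ox g$, $k(g)=1$, $\gamma(g\ox h)=[gh=1]$ and $\gamma'(g\ox h)=[g=h]$. Here $u'=\sum_g g$ and $k'(g)=[g=1]$.
\end{example}

A {\bf binary idempotent} is a pair $\su:P\to P'$, $\sv:P'\to P$ with $\su\sv\su=\su$ and $\sv\su\sv=\sv$. Put $e=\su\sv$ and $e'=\sv\su$. On a linear bialgebra $P\dashv P'$, it is {\bf sectional} if
\begin{gather}
(e\ox e)m=(e\ox e)me,\qquad ue=u,\qquad ed=ed(e\ox e),\label{eq:sec1}\\
\tau(1\oa e')=\tau(e\oa e'),\qquad (1\ox e)\gamma=(e'\ox e)\gamma,\label{eq:sec2}
\end{gather}
where \eqref{eq:sec2} is required for both duals. Suppose the idempotents split through objects $A$ and $B$, as $e=rs$ with $sr=1_A$ and $e'=r's'$ with $s'r'=1_B$. The {\bf splitting} is the self-linear bialgebra with $\alpha=s\su r'$, with operations $(s\ox s)mr$, $ur$, $sd(r\ox r)$, $sk$, and with duals obtained by replacing each $(\tau,\gamma)$ by $(\tau(r\oa r'),(s'\ox s)\gamma)$.

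\subsection{Exponential modalities}

We use these standard properties of a $(\bang,\why)$-LDC \cite{BCS96,CS99,Mel09}.
\begin{description}
\item[{[exp.1]}] $(\bang,\delta,\epsilon,m_\ox,m_\top)$ is a symmetric monoidal comonad, $(\bang X,\Delta,w)$ is a natural cocommutative comonoid, and $\delta$, $m_\ox$, $m_\top$ are comonoid morphisms. If $\X$ has finite products, $\bang$ sends them to products of cocommutative comonoids (the Seely isomorphisms).
\item[{[exp.2]}] A dual $X\dashv X'$ with counit $\gamma$ induces a dual $\bang X\dashv\why X'$ with counit $\nu\,\why(\gamma)\,n_\bot$, where $\nu:\why X'\ox\bang X\to\why(X'\ox X)$ is natural and $n_\bot:\why\bot\to\bot$. The mate of $\bang f$ is $\why(f^*)$, and the mates of $\epsilon,\Delta,w,m_\ox,m_\top$ are the corresponding structure maps of $\why$. In particular $\epsilon^*$ is the unit $\eta$ of $\why$.
\end{description}
On a $*$-autonomous category, any strong symmetric monoidal left adjoint from a cartesian category induces such modalities, with $\why$ defined by duality \cite{Ben95,Mel09}.

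Let $M$ be a monoid, not necessarily commutative, with two duals $M\dashv M'$. Then $\bang M\dashv\why M'$ is a linear bialgebra, with multiplication $m_\ox\bang(m)$, unit $m_\top\bang(u)$, comonoid $(\Delta,w)$ and the two induced duals \cite[Lemma 5.1]{CS21}. We call it $\Exp(M)$.

\subsection{Daggers}

In a $\dagger$-LDC with involutor $\iota$, a {\bf $\dagger$-dual} is a dual $A\dashv A^\dagger$ which $(\iota,1)$ identifies with its own dagger. In a {\bf $\dagger$-complementary system}, $B=A^\dagger$, both duals are $\dagger$-duals, $d',k',m',u'$ are the daggers of $m,u,d,k$, and $\alpha=\iota\alpha^\dagger$. The standard systems, with $G$ orthonormal, are examples.

For a map $f$ between objects with chosen $\dagger$-duals, its {\bf conjugate} $\overline f$ is the parallel map whose mate is $f^\dagger$. Conjugation is an involution preserving composition and $\ox$. Call $f$ {\bf real} if $\overline f=f$. On a $\dagger$-complementary system we always conjugate using the comonoid dual, so $d$ and $k$ are real.

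In the presence of a dagger, exponentials are assumed $\dagger$-linear, as in \cite{CS21}. Thus $(\bang X)^\dagger$ is identified with $\why(X^\dagger)$, and the dagger exchanges the structure maps of $\bang$ and $\why$. Together with [exp.2] this gives:
\begin{description}
\item[{[exp.3]}] $\overline{\bang f}=\bang\overline f$, and $\epsilon,\Delta,w,m_\ox,m_\top$ are real.
\end{description}

\section{Splittings}\label{sec:split}

There is a weak and a strong sense in which a system may come from the exponentials. The construction in \cite{CS21} is of the strong kind.

\begin{definition}
A self-linear bialgebra $A$ in a $(\bang,\why)$-LDC is {\bf exponential} if it is the splitting of a sectional binary idempotent on some $\Exp(M)$. It is {\bf canonically exponential} if one can take $M=A$, with its own monoid and duals, and $r=\epsilon$, $s'=\eta$. A canonical splitting of a $\dagger$-complementary system is a {\bf $\dagger$-splitting} if moreover $r'=s^\dagger$.
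\end{definition}

For a $\dagger$-splitting, $\su=\epsilon\alpha\epsilon^\dagger$ and $\sv=s^\dagger\alpha^{-1}s$. From $\alpha=\iota\alpha^\dagger$ we get $\su=\iota\su^\dagger$ and $\sv^\dagger=\sv\iota$, so $(\su,\sv)$ is a $\dagger$-binary idempotent. When $A$ is in the unitary core, this is a compaction in the sense of \cite[Section 3]{CS21}.

\begin{definition}
Given two duals $A\dashv B$ with counits $\gamma$ and $\gamma'$, their {\bf twist} is the unique automorphism $\theta$ of $A$ with $\gamma=(1\ox\theta)\gamma'$. A complementary system is {\bf regular} if its twist is a comonoid morphism and $u\theta=u$.
\end{definition}

In CQM the duals come from the two Frobenius algebras, so $\gamma=mk'$ and $\tau'=u'd$. The twist $(\tau'\ox1)(1\ox\gamma)$ is then the antipode. Hence \emph{every strongly complementary pair of CQM is regular}.

Any automorphism of an object with a dual is the twist of some pair of duals. By the naturality of $\nu$, the twist of $\Exp(M)$ is $\bang\theta_M$.

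\begin{proposition}\label{prop:criterion}
In any $(\bang,\why)$-LDC, a self-linear bialgebra $A$ is the splitting of a sectional binary idempotent on $\Exp(M)$ if and only if there is a morphism of $\ox$-bialgebras $s:A\to\bang M$, split monic in $\X$, such that
\begin{equation}\label{eq:twist}
\theta s=s\,\bang\theta_M.
\end{equation}
It is canonically exponential if and only if there is such an $s$ with $M=A$ and $s\epsilon=1$. For a $\dagger$-complementary system, this is a $\dagger$-splitting if and only if $s$ is real.
\end{proposition}

\begin{proof}
Write $P=\bang M$, and let $(-)^*$ denote mates for the comonoid duals. For any $s:A\to P$,
\[
(s^*\ox1)\gamma_A=(s^*\ox\theta)\gamma'_A=(1\ox\theta s)\gamma'_P,
\qquad
(1\ox s)\gamma_P=(1\ox s\,\bang\theta_M)\gamma'_P.
\]
So \eqref{eq:twist} says exactly that $s$ has the same mate for both duals.

Suppose $A$ is a sectional splitting. Precomposing the equations \eqref{eq:sec1} with $s\ox s$ or $s$, as appropriate, shows that $s$ is a bialgebra morphism. By \eqref{eq:sec2}, $(r'\ox1)\gamma_A=(e'\ox s)\gamma_P=(1\ox s)\gamma_P$, and likewise for $\gamma'$. Thus $r'$ is the mate of $s$ for both duals.

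Conversely, let $s$ be given, and choose any $r$ with $sr=1$. Then $r^*s^*=1$, so $\su=r\alpha r^*$ and $\sv=s^*\alpha^{-1}s$ form a binary idempotent with $e=rs$ and $e'=s^*r^*$. We have
\[
(e\ox e)m_P=(r\ox r)m_As,\qquad u_P=u_As,\qquad e\Delta=rd_A(s\ox s),
\]
and, for both duals,
\[
\tau_P(1\oa e')=\tau_A(s\oa r^*),\qquad (1\ox e)\gamma_P=(s^*\ox r)\gamma_A.
\]
Since $se=s$ and $e's^*=s^*$, these imply \eqref{eq:sec1} and \eqref{eq:sec2}. Since $sr=1$ and $r^*s^*=1$, they also show that the splitting carries the given structure of $A$. When $s\epsilon=1$ we choose $r=\epsilon$, and then $r^*=\eta$. Finally, $s^*=s^\dagger$ means that $s$ is real.
\end{proof}

The free case is now short. The implication from (iii) to (i) below is the argument of \cite{CS21}, with the twist taken into account.

\begin{corollary}\label{cor:free}
For a complementary system consider the conditions: (i) it is canonically exponential; (ii) it is exponential; (iii) its twist is a comonoid morphism. For any modalities, (i) implies (ii) and (ii) implies (iii). For free modalities the three are equivalent, and in the dagger setting the canonical splitting is a $\dagger$-splitting.
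\end{corollary}

\begin{proof}
If (ii) holds, then $s$ and $\theta s=s\,\bang\theta_M$ are comonoid morphisms. As $s\ox s$ is monic, so is $\theta$. Now assume freeness and (iii), and let $s:A\to\bang A$ be the comonoid morphism with $s\epsilon=1$. Each of the equations
\[
ms=(s\ox s)m_\ox\bang(m),\qquad us=m_\top\bang(u),\qquad \theta s=s\,\bang\theta,\qquad \overline s=s
\]
compares two comonoid morphisms into $\bang A$ which agree after $\epsilon$. So each holds.
\end{proof}

\begin{example}
Condition (iii) does not follow from the axioms. Take the standard system of $\Z/4$. The minimal idempotents of its algebra are indexed by the characters, which again form $\Z/4$. Let $\pi$ be the algebra automorphism exchanging those indexed by $1$ and $2$, and replace $\gamma$ by $(1\ox\pi)\gamma$. As $\pi$ preserves $m$ and $u$, the maps $d'$ and $k'$ do not change. The action becomes $(\pi\ox1)\triangleright$ and the coaction becomes $\pi\,{\triangleleft}\,(1\oa\pi^{-1})$. Since $u\pi=u$, $u'\pi=u'$ and $\pi k=k$, [comp.1]--[comp.3] still hold. The new twist is $\pi$ followed by the antipode. It is not a comonoid morphism, because the transposition $(1\,2)$ is not a group automorphism of $\Z/4$. So this system is not exponential, even for the free modalities on finiteness matrices. The theorem of \cite{CS21} should therefore be read with (iii) as a hypothesis.
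\end{example}

\section{Classical points}\label{sec:points}

We next ask which systems are exponential whatever the modalities are. A {\bf classical point} of $A$ is a comonoid morphism $\top\to A$.

\begin{definition}
A {\bf classical basis} of a complementary system $A$ is a set of classical points which exhibits $A$ as a coproduct of copies of $\top$, contains $u$, and is closed under $x,y\mapsto(x\ox y)m$ and $x\mapsto x\theta$.
\end{definition}

\begin{proposition}\label{prop:basis}
In any $(\bang,\why)$-isomix category, a complementary system with a classical basis is canonically exponential. In the dagger setting, it has a $\dagger$-splitting if the basis is closed under conjugation.
\end{proposition}

\begin{proof}
For $x:\top\to X$ put $x^!=m_\top\bang(x)$. By [exp.1] this is a classical point of $\bang X$, and
\[
x^!\epsilon=x,\qquad x^!\,\bang f=(xf)^!,\qquad (x^!\ox y^!)m_\ox=(x\ox y)^!.
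\]
Define $s:A\to\bang A$ by $xs=x^!$ for $x$ in the basis. Testing on the basis shows that $s$ is a comonoid morphism, that $s\epsilon=1$, and that \eqref{eq:twist} holds. Also $us=u^!$ is the unit of $\bang A$. The functor $-\ox A$ has right adjoint $-\oa B$, so it preserves coproducts. The maps $x\ox y$ are therefore jointly epic. Both $ms$ and $(s\ox s)m_\ox\bang(m)$ take $x\ox y$ to $((x\ox y)m)^!$, so they are equal. In the dagger setting, [exp.3] gives $\overline x\,\overline s=\overline{x^!}=\overline x^{\,!}=\overline x s$, so $s$ is real. Now apply Proposition \ref{prop:criterion}.
\end{proof}

For the converse, suppose $\X$ has a zero object and all copowers $S\cdot\top$. Write $i_z$ for the injections, and $p_z:S\cdot\top\to\top$ for the map with $i_zp_z=1$ and $i_yp_z=0$ for $y\neq z$.

\begin{theorem}\label{thm:all}
Let $\X$ be a $*$-autonomous isomix category with a zero object and copowers of $\top$. Suppose that the maps $p_z$ are jointly monic on each copower, and that $\top$ has exactly two idempotents, $0$ and $1$. For a complementary system $A$ the following are equivalent:
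\begin{enumerate}[(i)]
\item $A$ is canonically exponential for every choice of exponential modalities on $\X$;
\item $A$ is exponential for every such choice;
\item $A$ has a classical basis.
\end{enumerate}
\end{theorem}

\begin{proof}
Only the implication from (ii) to (iii) remains. The functor $S\mapsto S\cdot\top$ is a strong monoidal left adjoint. It induces the initial modality $\bang X=\X(\top,X)\cdot\top$ of \cite{GL25}, for which $i_z=z^!$. Take $s:A\to\bang M$ as in Proposition \ref{prop:criterion}, with retraction $r$. Put $e=rs$ and $c_z=i_zep_z$.

We have $\Delta(1\ox p_z)=p_zi_z$, and $s\Delta(e\ox1)=d(se\ox s)=s\Delta$. Hence
\[ sp_zi_ze=sp_zi_z. \]
Precomposing with $i_zr$ gives $c_zi_ze=c_zi_z$, so $c_z$ is idempotent. Postcomposing with $p_z$ instead gives $sp_zc_z=sp_z$. Let $G=\{z\mid c_z=1\}$. Then $i_ze=i_z$ for $z\in G$, and $sp_z=0$ for $z\notin G$.

Let $j:G\cdot\top\to\bang M$ be the inclusion and $q$ its retraction which kills the other summands. We have $je=j$, and $sqj=s$ since the $p_z$ are jointly monic. So $jr$ and $sq$ are inverse to each other, and the points $x_z=i_zr$, for $z\in G$, exhibit $A$ as a coproduct. They are classical because $x_zs=i_z$ and $s\ox s$ is monic.

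Finally, if a point $x$ of $A$ satisfies $xs=i_z$ for some $z$, then $i_ze=i_z$, so $z\in G$ and $x=x_z$. This applies to $u$, $(x_y\ox x_z)m$ and $x_z\theta$, since $s$ is a monoid morphism satisfying \eqref{eq:twist}.
\end{proof}

\begin{example}
Sets and relations satisfy these hypotheses, and the initial modality is the power set. On $\Z/2$ let $m$ be the converse of the diagonal and $d$ the converse of addition, and let both duals be given by equality. This is the familiar strongly complementary pair of \cite{CE11}. A classical point is a subset $U\ni0$ with $U\times U=\{(g,h)\mid g+h\in U\}$. As $1+1=0$, the only one is $\Z/2$ itself. So there is no classical basis, and this regular $\dagger$-complementary system is not exponential for the power set modalities.
\end{example}

\section{Symmetry}\label{sec:symmetry}

A symmetry which moves classical points prevents them from being maps of the category. We now determine exactly how much such movement a given modality allows.

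Let $\Gamma$ be a compact Hausdorff group with identity component $\Gamma^0$. Let $\X$ be a $(\bang,\why)$-isomix category which is $\C$-linear (composition and $\ox$ are bilinear) and has finite biproducts. Fix a $\C$-linear symmetric strong isomix functor from $\Rep(\Gamma)$ into the core of $\X$. It need not be full or faithful, and we omit it from the notation. The {\bf dagger setting} is the case in which this functor is a MUC and the exponentials are $\dagger$-linear.

Let $A$ be a complementary system in $\Rep(\Gamma)$. By Cartier's theorem, a finite-dimensional commutative Hopf algebra over $\C$ is reduced \cite[Section 11.4]{Wat79}. Applied to the linear dual of $A$, this shows that $A=\C[G]$, where $G$ is the finite abelian group of group-like vectors. The group $\Gamma$ acts on $G$ by automorphisms, so the kernel $\ker A$ of the representation is an open normal subgroup. If $A$ is regular, its twist is a permutation of $G$ which fixes $1$ and commutes with $\Gamma$.

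\subsection{Generalized points}

Fix an open normal subgroup $K$ and put $Q=\Gamma/K$. Let $T=\C[Q]$, with $\Gamma$ acting by left translation, and with the comonoid $(d_T,k_T)$ which copies the basis $Q$. The right translations $R_q:x\mapsto xq$ are comonoid automorphisms of $T$ in $\Rep(\Gamma)$. For $X\in\X$ define
\[
L(X)=\X(T,X),\qquad F(X)=\{\text{comonoid morphisms }T\to\bang X\}.
\]
Both are functors, and $Q$ acts on both by $q\cdot f=R_qf$. By [exp.1] both are lax symmetric monoidal. For $L$ the structure is $f\boxtimes f'=d_T(f\ox f')$ with unit $k_T$. For $F$ it is $f\boxtimes f'=d_T(f\ox f')m_\ox$ with unit $k_Tm_\top$. The map $f\mapsto f\epsilon$ is a $Q$-equivariant monoidal transformation $F\to L$.

\begin{lemma}\label{lem:linear}
$F$ is a $\C$-linear functor to vector spaces. The action of $Q$ and the map $f\mapsto f\epsilon$ are linear, and $\boxtimes$ is bilinear.
\end{lemma}

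\begin{proof}
By the Seely isomorphisms, $F$ preserves finite products. Every object of $\X$ is an internal vector space, with the codiagonal as addition. Consequently any functor $\X\to\mathsf{Set}$ preserving finite products lifts to a $\C$-linear functor, and any natural transformation between two such functors is linear. Apply this to $q\cdot-$, to $F\to L$, and to $f\boxtimes-:F\to F(X\ox-)$.
\end{proof}

In particular, if $M$ is a monoid then $F(M)$ is a $\C$-algebra on which $Q$ acts, and it is commutative if $M$ is. Sums in $F(X)$ will always refer to this linear structure. They are not sums in $\X(T,\bang X)$.

For a vector $v$ in a representation $V$ of $Q$, let $o_v:T\to V$ send $x$ to $xv$. The map $v\mapsto o_v$ from $V$ to $L(V)$ is linear, equivariant, natural and monoidal.

\begin{lemma}\label{lem:descent}
Let $A=\C[G]$ be a regular system on which $K$ acts trivially. The maps $o_g$, for $g\in G$, are jointly epic in $\X$. For any monoid $M$, the formula $\rho(g)=o_gs$ gives a bijection between bialgebra morphisms $s:A\to\bang M$ and $Q$-equivariant homomorphisms $\rho$ from $G$ to the multiplicative monoid of $F(M)$. Equation \eqref{eq:twist} corresponds to $\rho(\theta(g))=F(\theta_M)(\rho(g))$.
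\end{lemma}

\begin{proof}
Let $S$ be a finite $Q$-set. For $z\in S$ define the intertwiner $t_z:\C[S]\to T$ by $t_z(y)=|Q|^{-1}\sum_{x:\,xz=y}x$. Evaluation on basis vectors gives
\[
\sum_z t_zo_z=1,\qquad o_yt_z=|Q|^{-1}\sum_{q:\,qz=y}R_q,\qquad R_qo_z=o_{qz},
\]
and these equations persist in $\X$. By the first, the $o_z$ are jointly epic. If maps $f_z:T\to X$ satisfy $R_qf_z=f_{qz}$, then by the second $f=\sum_zt_zf_z$ satisfies $o_yf=f_y$. (These sums are taken in the hom-spaces of $\X$.) So maps $\C[S]\to X$ correspond to equivariant functions $S\to L(X)$.

Take $S=G$ and $X=\bang M$. The $o_g$ are jointly epic comonoid morphisms, so $s$ is a comonoid morphism exactly when every $o_gs$ is. Taking $S=G\times G$ shows that the maps $d_T(o_g\ox o_h)$ are jointly epic, and $d_T(o_g\ox o_h)m=o_{gh}$. So $s$ preserves multiplication exactly when $\rho$ does. The same holds for units, since $k_T$ is epic and $k_Tu=o_1$. The last claim follows from $o_g\theta=o_{\theta(g)}$.
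\end{proof}

\subsection{Transfer of splittings}

The next proposition replaces the universal property. It asks for no relation between the groups or the twists of the systems involved.

\begin{proposition}\label{prop:transfer}
Let $A,A_1,\dots,A_n$ be regular complementary systems in $\Rep(\Gamma)$ with $\bigcap_i\ker A_i\subseteq\ker A$.
\begin{enumerate}[(i)]
\item If every $A_i$ is exponential, then so is $A$.
\item If every $A_i$ is canonically exponential, then so is $A$.
\item If in (ii) we are in the dagger setting and $A$ is a $\dagger$-complementary system, then $A$ has a $\dagger$-splitting.
\end{enumerate}
\end{proposition}

\begin{proof}
Take $K=\bigcap_i\ker A_i$, and write $A=\C[G]$ and $A_i=\C[G_i]$. Call an idempotent $p$ in an algebra with $Q$-action \emph{separated} if $(q\cdot p)(q'\cdot p)=0$ whenever $q\ne q'$.

\medskip\noindent\emph{From splittings to an idempotent.}
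Choose $s_i:A_i\to\bang M_i$ as in Proposition \ref{prop:criterion}. We may assume that $j_i=s_i\epsilon$ is split monic. In case (ii) we have $M_i=A_i$ and $j_i=1$. In case (i) we replace $M_i$ by $\bang M_i$ and $s_i$ by $s_i\delta$, which is a bialgebra morphism by [exp.1] and satisfies $s_i\delta\epsilon=s_i$.

By Lemma \ref{lem:descent}, $s_i$ gives an equivariant homomorphism $G_i\to F(M_i)$. Extend it linearly to an algebra homomorphism $\sigma_i:A_i\to F(M_i)$. By Lemma \ref{lem:linear}, $\sigma_i(v)\epsilon=o_vj_i$ for all $v$. Put
\[
D=\bigotimes_iA_i^{\ox|G_i|},\qquad M=\bigotimes_iM_i^{\ox|G_i|},\qquad j=\bigotimes_ij_i^{\ox|G_i|}:D\to M.
\]
The monoid $M$ has a dual, and $j$ is split monic. Combining the $\sigma_i$ by $\boxtimes$ gives an equivariant algebra homomorphism $\sigma:D\to F(M)$ with $\sigma(v)\epsilon=o_vj$.

Now $D$ is the algebra of functions on the finite $Q$-set $\prod_i\mathrm{Hom}(G_i,\C^\times)^{|G_i|}$. Choose a point of this set which lists all the characters of every $G_i$. An element of $Q$ fixing it acts trivially on every $G_i$, so is the identity. The indicator function $c\in D$ of this point is therefore a separated idempotent, and so is $\sigma(c)$.

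\medskip\noindent\emph{From an idempotent to a homomorphism.}
Let $A_0$ be the algebra $A$ with the trivial action of $\Gamma$. Each $h\in G$ is a map $\top\to A_0$, and gives a $Q$-invariant element $\langle h\rangle=k_Th^!$ of $F(A_0)$. The assignment $h\mapsto\langle h\rangle$ is a homomorphism, and $\langle h\rangle\epsilon=o_h$. For any monoid $W$ and separated idempotent $p\in F(W)$, define $\rho_p:G\to F(W\ox A_0)$ by
\begin{equation}\label{eq:rho}
\rho_p(g)=\sum_{q\in Q}(q\cdot p)\boxtimes\langle q^{-1}g\rangle+\Big(1-\sum_{q\in Q}q\cdot p\Big)\boxtimes\langle1\rangle.
\end{equation}
The left-hand factors are orthogonal idempotents with sum $1$, so $\rho_p$ is a homomorphism. Reindexing the sum shows that it is equivariant. Since $\theta$ commutes with $Q$ and fixes $1$, we also have $F(1\ox\theta)(\rho_p(g))=\rho_p(\theta(g))$.

\medskip\noindent\emph{Proof of (i).}
Take $W=M$ and $p=\sigma(c)$, and give $M\ox A_0$ two duals with twist $1\ox\theta$. By Lemma \ref{lem:descent}, $\rho_p$ gives a bialgebra morphism $s:A\to\bang(M\ox A_0)$ satisfying \eqref{eq:twist}. Applying $\epsilon$ to \eqref{eq:rho} shows that $s\epsilon=\ell_c(j\ox1)$, where $\ell_c:A\to D\ox A_0$ is the intertwiner
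\[
\ell_c(g)=\sum_q qc\ox q^{-1}g+\Big(1-\sum_q qc\Big)\ox1.
\]
As $(c\ox1)\ell_c(g)=c\ox g$, this is injective, and so is split monic in $\Rep(\Gamma)$. Hence $s$ is split monic, and Proposition \ref{prop:criterion} applies.

\medskip\noindent\emph{Proof of (ii).}
Here $M=D$ and $j=1$. Let $O$ be the algebra of functions on $Q$, with minimal idempotents $b_x$ and action $qb_x=b_{qx}$. Restriction to the orbit of the chosen point is a monoid morphism $D\to O$ in $\Rep(\Gamma)$ which sends $c$ to $b_1$. The image $p_0\in F(O)$ of $\sigma(c)$ is a separated idempotent with $p_0\epsilon=o_{b_1}$.

The maps $a_q:b_x\mapsto b_{xq^{-1}}$ are monoid automorphisms of $O$ in $\Rep(\Gamma)$. So $q*f=F(a_q)(f)$ is a second action of $Q$ on the commutative algebra $F(O)$, and it commutes with the first. Put
\[ p=\prod_{q\in Q}q\cdot(q*p_0). \]
Every factor is an idempotent lying over $o_{b_1}$, and one factor is $p_0$. Therefore
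\begin{equation}\label{eq:p}
p\text{ is a separated idempotent},\qquad p\epsilon=o_{b_1},\qquad q*p=q^{-1}\cdot p\quad(q\in Q).
\end{equation}
The rest of the proof of (ii) uses only these properties of $p$.

Define intertwiners $\ell:A\to O\ox A_0$ and $\ell':O\ox A_0\to A$ by
\[
\ell(g)=\sum_xb_x\ox x^{-1}g,\qquad \ell'(b_x\ox h)=|Q|^{-1}xh.
\]
Then $\ell$ is a monoid morphism, and
\[
\theta\ell=\ell(1\ox\theta),\qquad \ell\ell'=1,\qquad \ell'\ell=|Q|^{-1}\sum_{y\in Q}a_y\ox y,
\]
where $y$ also denotes the automorphism $h\mapsto yh$ of $A_0$. By \eqref{eq:p}, $F(a_y\ox y)$ sends the summand of \eqref{eq:rho} indexed by $q$ to the summand indexed by $qy^{-1}$, and it fixes the last term. So it fixes $\rho_p(g)$. As $F$ is linear, $F(\ell'\ell)$ fixes $\rho_p(g)$ too. Hence $\rho(g)=F(\ell')(\rho_p(g))$ satisfies $F(\ell)(\rho(g))=\rho_p(g)$.

Now $F(\ell)$ is an injective equivariant algebra homomorphism which intertwines $F(\theta)$ with $F(1\ox\theta)$. It follows that $\rho:G\to F(A)$ is an equivariant homomorphism with $\rho(\theta(g))=F(\theta)(\rho(g))$. Since $\sum_qb_q=1$, we have $\rho_p(g)\epsilon=o_{\ell(g)}$, and so $\rho(g)\epsilon=o_g$. Lemma \ref{lem:descent} gives a bialgebra morphism $s:A\to\bang A$ with \eqref{eq:twist} and $s\epsilon=1$, as required.

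\medskip\noindent\emph{Proof of (iii).}
Give $T$ and $O$ the $\dagger$-duals determined by their standard orthonormal bases. Give $A_0$ the inner product and comonoid dual of $A$. Then $d_T$, $k_T$, $R_q$, $a_q$, $o_{b_1}$ and the monoid structure of $O$ are real. By [exp.3], conjugation acts on $F(V)$ whenever $V\in\Rep(\Gamma)$ has a chosen $\dagger$-dual, and commutes with $\boxtimes$ and with $Q$. It is additive, because addition in $F(V)$ is determined by the projections and codiagonal of the biproduct of $V$ with itself, and these are real. Thus conjugation is a ring automorphism of $F(O)$ commuting with both actions. Replacing $p$ by the product $p\,\overline p$ in $F(O)$, we may assume that $p$ is real as well as satisfying \eqref{eq:p}.

On the vectors of $A$, conjugation is an equivariant antilinear involution $\kappa$. It permutes $G$, because $d$ and $k$ are real. Since $u\theta=u$, the two mates of $u$ agree, so $u$ is real and $\kappa(1)=1$. It follows that $\ell'$ is real, that $\overline{\langle h\rangle}=\langle\kappa(h)\rangle$, and that $\overline{o_g}=o_{\kappa(g)}$. Then \eqref{eq:rho} gives $\overline{\rho(g)}=\rho(\kappa(g))$, that is, $o_{\kappa(g)}\overline s=o_{\kappa(g)}s$ for all $g$. Hence $s$ is real.
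\end{proof}

Compactness now gives the classification:

\begin{theorem}\label{thm:main}
For arbitrary exponential modalities on $\X$, there are unique closed normal subgroups $\Gamma^0\subseteq N_e\subseteq N_c$ of $\Gamma$ such that, for every regular complementary system $A$ in $\Rep(\Gamma)$:
\begin{enumerate}[(i)]
\item $A$ is exponential if and only if $N_e$ acts trivially on $A$;
\item $A$ is canonically exponential if and only if $N_c$ acts trivially on $A$.
\end{enumerate}
In the dagger setting, a regular $\dagger$-complementary system has a $\dagger$-splitting if and only if $N_c$ acts trivially on it.
\end{theorem}

\begin{proof}
Let $N_e$ be the intersection of the kernels of all regular exponential systems. Define $N_c$ in the same way from the canonically exponential ones. The kernels are open normal subgroups, so they are closed and contain $\Gamma^0$. Clearly $N_e\subseteq N_c$, and the conditions are necessary.

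If $N_e\subseteq\ker A$, the complements of the kernels defining $N_e$ cover the compact set $\Gamma\setminus\ker A$. Finitely many of them suffice, so Proposition \ref{prop:transfer}(i) applies. The same argument for $N_c$ uses parts (ii) and (iii).

For uniqueness, a closed normal subgroup $N\supseteq\Gamma^0$ has profinite quotient, so it is the intersection of the open normal subgroups $K\supseteq N$. Each such $K$ is the kernel of the standard system of $(\Z/2)^{\Gamma/K}$. Thus $N$ is determined by the standard systems on which it acts trivially.
\end{proof}

So whether a regular system comes from the exponentials depends only on its underlying object. By Corollary \ref{cor:free}, free modalities have $N_e=N_c=\Gamma^0$.

\subsection{Models}

It remains to show that nothing more can be said about the two subgroups.

\begin{theorem}\label{thm:models}
Let $\Gamma^0\subseteq N\subseteq N'$ be closed normal subgroups of $\Gamma$. There is a $\C$-linear $*$-autonomous $\dagger$-isomix category $\X$ with biproducts and $\dagger$-linear exponentials, and a fully faithful MUC $\Rep(\Gamma)\to\X$, for which $N_e=N$ and $N_c=N'$.
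\end{theorem}

\begin{proof}
\emph{The category.}
Let $\mathcal E$ be the category of presheaves on the full subcategory of topological spaces with objects $\pt$ and $[0,1]$. A space $Z$ gives the presheaf $\widehat Z$ of continuous maps into $Z$. A map $\widehat Z\to\widehat{Z'}$ is a function $Z\to Z'$ which takes continuous paths to continuous paths.

Let $\mathcal V$ be the category of $\widehat\C$-modules in $\mathcal E$ with an action of the abstract group $\Gamma$. It is complete, $\C$-linear and symmetric monoidal closed, with the pointwise tensor product. Complex conjugation of scalars gives it a conjugation. For $V\in\Rep(\Gamma)$ we have $\widehat V=\widehat\C\ox V$, so maps $\widehat V\to W$ are equivariant linear maps $V\to W(\pt)$. Hence $V\mapsto\widehat V$ is fully faithful and strong monoidal.

Let $\X$ be the Chu category of $\mathcal V$ with dualizing object the unit $\widehat\C$. It is $*$-autonomous \cite{Bar91} and $\C$-linear with biproducts. The Chu category, at the unit, of a closed category with conjugation and pullbacks is $\dagger$-isomix, with $(W,W')^\dagger=(\overline{W'},\overline W)$ \cite{CCS21}. The functor $W\mapsto(W,[W,\widehat\C])$ is fully faithful, strong symmetric monoidal, and left adjoint to the first projection. We use it to regard $\mathcal V$ as a subcategory of $\X$. The objects $\widehat V$ have monoidal duals, so they lie in the core. The functor $\Rep(\Gamma)\to\X$ preserves duals and conjugation, and hence the dagger. It is therefore a MUC.

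\medskip\noindent\emph{The modalities.}
Let $H=\Gamma/N'\times\prod_V\mathrm U(V)$, where $V$ ranges over representatives of the irreducible unitary representations of $\Gamma/N$. Let $\varphi:\Gamma\to H$ be the evident homomorphism. It has three properties:
\begin{enumerate}[(a)]
\item $\varphi(N)=1$;
\item $\varphi(N')$ lies in the path component of $1$;
\item every finite-dimensional unitary representation of $\Gamma/N$ is the restriction along $\varphi$ of a continuous representation of $H$.
\end{enumerate}
Let $\mathcal E^H$ be the cartesian category of presheaves with an action of $\widehat H$. Let $\Lambda:\mathcal E^H\to\X$ take $Y$ to the free $\widehat\C$-module on $Y$, with $\Gamma$ acting through $\varphi$. This functor is strong symmetric monoidal. Its right adjoint is coinduction: it takes $(W,W')$ to the presheaf $Y_W$ of $\Gamma$-equivariant maps $\widehat H\to W$. We obtain exponential modalities with $\bang(W,W')=\Lambda Y_W$, for which $\epsilon$ is evaluation at $1$ and $m_\ox$ is given pointwise.

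Conjugating coefficients is an involutive monoidal natural isomorphism $\overline{\Lambda Y}\cong\Lambda Y$. So $\bang$ and all its structure commute with conjugation. As $\why$ is defined by duality, and the dagger is duality followed by conjugation, the modalities are $\dagger$-linear.

By the uniqueness argument in Theorem \ref{thm:main}, it suffices to examine a standard system $A=\C[G]$.

\medskip\noindent\emph{Necessity.}
Let $s:A\to\bang(W,W')$ be a split monic bialgebra morphism. Take first components and evaluate at $\pt$. This gives an injective equivariant bialgebra morphism $\C[G]\to\C[Y_W(\pt)]$, and so an injective equivariant homomorphism $g\mapsto f_g$ from $G$ to $Y_W(\pt)$. By (a), $N$ acts trivially on $Y_W$, and therefore on $G$.

If the splitting is canonical, each $f_g$ is a function $H\to A$, continuous along paths, with
\[
f_g(\varphi(x)y)=xf_g(y),\qquad f_g(1)=g,\qquad f_g(y)^{|G|}=1\qquad(x\in\Gamma,\ y\in H).
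\]
The algebra $A\cong\C^{|G|}$ has only finitely many $|G|$-th roots of unity, so $f_g$ is constant along paths. By (b), $xg=f_g(\varphi(x))=g$ for $x\in N'$.

\medskip\noindent\emph{Sufficiency.}
The unit of the adjunction gives a natural map $h_Y:\Lambda Y\to\bang\Lambda Y$ with $h_Y\epsilon=1$. It is a bialgebra morphism whenever $Y$ is a monoid in $\mathcal E^H$.

Suppose $N'$ acts trivially on $G$. The constant presheaf $G$ is then a group in $\mathcal E^H$, through the totally disconnected quotient $\Gamma/N'$ of $H$. We have $\Lambda G=A$, and $\theta$ is the image of inversion. So $s=h_G$ gives a canonical splitting.

Suppose instead that $N$ acts trivially on $G$. By (c), $H$ acts on the vector space $A$, and hence by conjugation on the multiplicative monoid $Y=\widehat{\End(A)}\times\widehat{\End(A)}$. Let $\lambda_g\in\End(A)$ be multiplication by $g$. The equivariant homomorphism $g\mapsto(\lambda_g,\lambda_{g^{-1}})$ induces a bialgebra morphism $i:A\to\Lambda Y$. Let $\theta_M$ be the automorphism of $M=\Lambda Y$ induced by exchanging the factors of $Y$, and give $M$ two duals with this twist. Then $\theta i=i\theta_M$. The first projection of $Y$ extends linearly to $M\to\widehat{\End(A)}$. Its composite with $i$ is $g\mapsto\lambda_g$, which is split monic in $\Rep(\Gamma)$. So $s=ih_Y$ satisfies the conditions of Proposition \ref{prop:criterion}.
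\end{proof}

\begin{corollary}
The following are equivalent for a compact group $\Gamma$:
\begin{enumerate}[(i)]
\item $\Gamma$ is connected;
\item in every $\C$-linear MUC $\Rep(\Gamma)\to\X$ with biproducts and $\dagger$-linear exponentials, free or not, every regular $\dagger$-complementary system in $\Rep(\Gamma)$ has a $\dagger$-splitting;
\item in every such MUC, every such system is exponential.
\end{enumerate}
\end{corollary}

\begin{proof}
A connected group acts trivially on every finite group $G$, so Theorem \ref{thm:main} gives (ii), and (ii) implies (iii). If $\Gamma$ is disconnected, it has a proper open normal subgroup $K$. In the model with $N=N'=\Gamma$, the standard system of $(\Z/2)^{\Gamma/K}$ is not exponential.
\end{proof}

The smallest obstruction is the qutrit $\C[\Z/3]$, with $\Gamma=\Z/2$ acting by inversion. There are three pairs of subgroups. Accordingly, depending on the modalities, the qutrit is a compaction of its own exponential along dereliction, or is exponential without being canonically so, or is not exponential at all.

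\section{Conclusion}

For finite-dimensional Hilbert spaces, and for any connected symmetry group, the account of complementarity as a measurement of $\bang$ and $\why$ holds for all exponential modalities. What freeness adds is the ability to handle classical points which are permuted by a discrete symmetry. The subgroups $N_e$ and $N_c$ measure exactly how much of that ability a given modality has.

Proposition \ref{prop:criterion} applies to every complementary system in every $(\bang,\why)$-isomix category. The classification by subgroups is proved for regular systems coming from $\Rep(\Gamma)$, and it uses subtraction and averaging. We do not have a corresponding classification of the individual modalities on categories such as sets and relations.

\begin{thebibliography}{99}
\small
\bibitem{Bar91} M.~Barr. $*$-Autonomous categories and linear logic. \emph{Math. Structures Comput. Sci.} 1 (1991).
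\bibitem{Ben95} P.~N.~Benton. A mixed linear and non-linear logic: proofs, terms and models. \emph{Computer Science Logic 1994}, LNCS 933, 1995.
\bibitem{BCS96} R.~Blute, R.~Cockett and R.~Seely. ! and ?: storage as tensorial strength. \emph{Math. Structures Comput. Sci.} 6 (1996).
\bibitem{CCS21} R.~Cockett, C.~Comfort and P.~V.~Srinivasan. Dagger linear logic for categorical quantum mechanics. \emph{Log. Methods Comput. Sci.} 17(4) (2021).
\bibitem{CS97} R.~Cockett and R.~Seely. Weakly distributive categories. \emph{J. Pure Appl. Algebra} 114 (1997).
\bibitem{CS99} R.~Cockett and R.~Seely. Linearly distributive functors. \emph{J. Pure Appl. Algebra} 143 (1999).
\bibitem{CS21} R.~Cockett and P.~V.~Srinivasan. Exponential modalities and complementarity (extended abstract). \emph{Applied Category Theory 2021}. arXiv:2103.05191.
\bibitem{CD11} B.~Coecke and R.~Duncan. Interacting quantum observables: categorical algebra and diagrammatics. \emph{New J. Phys.} 13 (2011). arXiv:0906.4725.
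\bibitem{CDKW12} B.~Coecke, R.~Duncan, A.~Kissinger and Q.~Wang. Strong complementarity and non-locality in categorical quantum mechanics. \emph{LICS 2012}. arXiv:1203.4988.
\bibitem{CE11} B.~Coecke and B.~Edwards. Toy quantum categories. \emph{Electron. Notes Theor. Comput. Sci.} 270 (2011).
\bibitem{DR89} S.~Doplicher and J.~E.~Roberts. A new duality theory for compact groups. \emph{Invent. Math.} 98 (1989).
\bibitem{GL25} R.~Garner and J.-S.~P.~Lemay. Free differential modalities. arXiv:2508.14320, 2025.
\bibitem{Gir87} J.-Y.~Girard. Linear logic. \emph{Theoret. Comput. Sci.} 50 (1987).
\bibitem{Lem19} J.-S.~P.~Lemay. Lifting coalgebra modalities and MELL model structure to Eilenberg--Moore categories. \emph{Log. Methods Comput. Sci.} 15(4) (2019). arXiv:1804.11116.
\bibitem{Mel09} P.-A.~Melli\`es. Categorical semantics of linear logic. \emph{Panoramas et Synth\`eses} 27 (2009).
\bibitem{Sri21} P.~V.~Srinivasan. \emph{Dagger Linear Logic and Categorical Quantum Mechanics}. PhD thesis, University of Calgary, 2021. arXiv:2303.14231.
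\bibitem{Wat79} W.~C.~Waterhouse. \emph{Introduction to Affine Group Schemes}. Springer, 1979.
\end{thebibliography}

\end{document}
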